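# On the Termination of Flips and the Gap for Minimal Log Discrepancies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Shokurov's 1-gap conjecture in dimension $n+1$ forces the minimal log discrepancies of $n$-dimensional exceptionally non-canonical generalized pairs, with coefficients in a finite set, to accumulate only at zero. Hence the 1-gap conjecture is equivalent to the ascending chain condition for such pairs, and it reduces the termination of log canonical flips to the terminal case. We also realize minimal log discrepancies of non-canonical klt varieties through canonical thresholds in higher dimension.

**Contents.** 1. Introduction. 2. Preliminaries. 3. Total Spaces of Weil Divisors. 4. Proofs of the Main Results.

## 1. Introduction

The ground field is $\mathbb C$. Our conventions are collected in Section 2.

The motivation for this paper is the following problem on generalized pairs (g-pairs) in the sense of [BZ16].

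**Termination of Flips Conjecture.** *There is no infinite sequence of flips of NQC lc g-pairs.*

Chen and Tsakanikas [CT23] proved this in dimension 3 and for pseudo-effective g-pairs of dimension 4. The latter case was obtained independently by Moraga [Mor18]. Projective fourfold pairs with rational boundary are treated without pseudo-effectivity in [OAI26], and klt pairs of any dimension with big boundary in [Has26]. Shokurov [Sho04] derived termination for usual pairs from the lower semicontinuity and the ascending chain condition (ACC) for minimal log discrepancies. A proof of the former has been given by Landi [Lan26].

We do not prove the termination conjecture, nor any new case of the ACC. We show that the part of the ACC needed to pass from terminal flips to arbitrary flips follows from its special case at the single value 1. Write $\operatorname{mld}(X,B+M)$ for the infimum of the log discrepancies of all exceptional divisors over $X$.

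**1-Gap Conjecture** $\mathrm{Gap}(n,\Gamma)$. *Let $\Gamma\subseteq\mathbb R_{\ge0}$ be a finite set. There is $\delta\in(0,1]$ such that no $n$-dimensional NQC klt g-pair with coefficients in $\Gamma$ satisfies $1-\delta<\operatorname{mld}(X,B+M)<1$.*

For varieties this is due to Shokurov, and for threefolds it was proved by Jiang [Jia21].

**Theorem 1.1.** *Assume $\mathrm{Gap}(n+1,\Gamma)$ for every finite set $\Gamma$.*

1. *In any sequence of flips of $n$-dimensional $\mathbb Q$-factorial NQC klt g-pairs, only finitely many flipping loci contain the center of a divisor with log discrepancy at most $1$.*
2. *If flips terminate for $\mathbb Q$-factorial NQC terminal g-pairs of dimension at most $n$, then they terminate for all NQC lc g-pairs of dimension $n$.*

The closest earlier work is that of Han and Liu [HL22]. They call a klt pair *exceptionally non-canonical (enc)* if it is not canonical and exactly one exceptional divisor has log discrepancy at most 1. They reduce the termination of flips to the terminal case, assuming the ACC for minimal log discrepancies of enc pairs with coefficients in a finite set. We show that this assumption, and a much stronger discreteness statement, follow from the gap at 1.

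**Theorem 1.2.** *Assume that $\mathrm{Gap}(n+1,\Gamma)$ holds with constant $\delta$. Let $(X,B+M)$ be an $n$-dimensional NQC enc g-pair with coefficients in $\Gamma$, and let $E$ be the exceptional divisor with $a:=a(E,X,B+M)<1$.*

1. *There is a positive integer $r\le 1/(\delta a)$ such that $r\operatorname{ord}_E(L)\in\mathbb Z$ for every $\mathbb Q$-Cartier Weil divisor $L$ on $X$.*
2. *For each $\varepsilon>0$, either $a<\varepsilon$, or $a$ lies in a finite set depending only on $n$, $\Gamma$ and $\varepsilon$.*

Thus, when $B=0$ and the nef part is zero, the numerator of the rational number $a$ is at most $1/\delta$.

**Corollary 1.3.** *The following statements, each taken for all $n$ and all finite sets $\Gamma$, are equivalent.*

1. *$\mathrm{Gap}(n,\Gamma)$ holds.*
2. *The minimal log discrepancies of $n$-dimensional NQC enc g-pairs with coefficients in $\Gamma$ satisfy the ACC.*
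3. *These minimal log discrepancies have no accumulation point other than $0$.*

Without boundary, the enc hypothesis can be dropped. For a canonical variety $V$ and a $\mathbb Q$-Cartier prime divisor $D$, let $\operatorname{ct}(V;D)$ be the largest $c\in[0,1]$ with $\operatorname{mld}(V,cD)\ge1$.

**Theorem 1.4.** *Let $X$ be a klt variety of dimension $n$ with $a:=\operatorname{mld}(X)<1$. There are a canonical variety $V$ of dimension at most $n+2$ and a $\mathbb Q$-Cartier prime divisor $D$ on $V$ such that*
$$\operatorname{ct}(V;D)=\begin{cases}a/(1-a)&\text{if }a<1/2,\\ 2-1/a&\text{if }a\ge1/2.\end{cases}$$
*Moreover, the minimal log discrepancies of non-canonical klt $n$-folds satisfy the ACC under either of the following assumptions:*

1. *canonical thresholds of prime divisors satisfy the ACC in dimension at most $n+2$;*
2. *the 1-gap conjecture holds in dimension at most $n+2$ for usual pairs $(V,cD)$ with $D$ prime, for each fixed $c\in[0,1)$.*

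We describe the method. In dimension 3, the passage from terminal to klt flips in [Kaw92, Sho96, CT23] rests on a bound for Cartier indices, which uses the classification of terminal threefold singularities. Theorem 1.2(1) takes the place of that bound. To prove it, we pass to the total space of a Weil divisor $L$. This raises the log discrepancy of $E$ by the fractional part of $\operatorname{ord}_E(L)$. If that number has a large denominator, a suitable multiple of $L$ moves the minimal log discrepancy into the forbidden interval $(1-\delta,1)$.

*Structure of the paper:* Section 2 contains the results we quote and a reduction to enc g-pairs. In Section 3 we compute log discrepancies on total spaces and prove Theorem 1.4. The remaining results are proved in Section 4.

## 2. Preliminaries

Varieties are normal and quasi-projective, and Weil divisors have integer coefficients. The fractional part of $s\in\mathbb R$ is $\{s\}$. If $E$ is a prime divisor over $X$ and $L$ is $\mathbb R$-Cartier, then $\operatorname{ord}_E(L)$ is the coefficient of $E$ in the pullback of $L$.

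### 2.1. Generalized pairs

We follow [CT23, Section 2]. An NQC g-pair $(X,B+M)$ comes with projective morphisms $X'\to X\to Z$, the first birational, and a divisor $M'=\sum\mu_jM_j'$ on $X'$ with pushforward $M$. Here $\mu_j\ge0$, and the $M_j'$ are Cartier and nef over $Z$. The g-pair has *coefficients in $\Gamma$* if the nonzero $\mu_j$ and the nonzero coefficients of $B$ lie in $\Gamma$. In statements about singularities alone we may take $Z=X$.

Log discrepancies are denoted by $a(E,X,B+M)$. A klt g-pair is *terminal* if all exceptional divisors have log discrepancy greater than 1. It is *enc* if exactly one exceptional divisor has log discrepancy at most 1, and that log discrepancy is less than 1.

We use the following known facts.

**(F1)** A klt g-pair has only finitely many exceptional divisors with log discrepancy at most 1. They are exactly the exceptional divisors of a crepant projective birational morphism from a $\mathbb Q$-factorial terminal g-pair, called a $\mathbb Q$-factorial terminalization [CT23, Proposition 2.8 and Lemma 2.12]. There is also a small $\mathbb Q$-factorialization [BZ16, Section 4].

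**(F2)** For a $\mathbb Q$-factorial klt g-pair which is projective and birational over a variety $X$, an MMP over $X$ with scaling of an ample divisor exists and terminates [BZ16, Lemma 4.4].

**(F3)** A flip does not decrease any log discrepancy. It strictly increases those of the divisors centered in the flipping locus [CT23, Lemma 2.17].

**(F4)** Consider an infinite sequence of flips of $\mathbb Q$-factorial klt g-pairs. Suppose that their $\mathbb Q$-factorial terminalizations are isomorphic in codimension one, and that their boundaries are strict transforms of one another. Then there is an infinite sequence of flips starting from the first terminalization [CT23, Lemma 2.18].

**(F5)** Given $n$ and a finite set $\Gamma$, there are a finite set $\Gamma_1\subseteq(0,1]$ and a positive integer $N$ with the following property. Every $n$-dimensional $\mathbb Q$-factorial NQC lc g-pair $(X,B+M)$ with coefficients in $\Gamma$ is a convex combination, with weights in $\Gamma_1$, of NQC lc g-pairs $(X,B^l+M^l)$ with coefficients in $\frac1N\mathbb Z$. The decomposition holds for the boundaries on $X$ and for the nef parts on $X'$ [Che20, Theorem 1.4].

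### 2.2. Reduction to enc g-pairs

Reductions of the following kind go back to [Jia21] and [HL22]. We prove the version we need.

**Lemma 2.1.** *Let $(X,B+M)$ be an NQC klt g-pair with coefficients in $\Gamma$. Let $E_1,\dots,E_k$ be all the exceptional divisors with $a_j:=a(E_j,X,B+M)\le1$. Let $c_j\in[a_j,1]$, with $c_j>a_j$ for at least one $j$.*

*Then there are an index $j$ and a $\mathbb Q$-factorial NQC enc g-pair of the same dimension, with coefficients in $\Gamma\cup\{1-c_1,\dots,1-c_k\}$, whose minimal log discrepancy lies in $[a_j,c_j)$.*

*Proof.* Let $(Y,\Delta+\Xi)$ be a $\mathbb Q$-factorial terminalization, and set $G:=\sum(c_j-a_j)E_j$. For small $t>0$ the g-pair $(Y,\Delta+tG+\Xi)$ is klt, and $K_Y+\Delta+tG+\Xi\equiv_X tG$. Run its MMP over $X$, using (F2).

The divisor $G$ is nonzero, effective and exceptional over $X$. By the negativity lemma, the MMP contracts it, so some step is divisorial. All steps are crepant for $K_Y+\Delta+\Xi$. Hence the flips before the first divisorial contraction lead to another $\mathbb Q$-factorial terminalization. We may therefore assume that the first step is a divisorial contraction $g\colon Y\to W$. It contracts some $E_j$, and $W$ is $\mathbb Q$-factorial.

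Put $B_W:=g_*(\Delta-G)$ and $M_W:=g_*\Xi$. The g-pair $(W,B_W+M_W)$ has the required coefficients, and every divisor $F$ over $W$ satisfies
$$a(F,W,B_W+M_W)=a(F,X,B+M)+\operatorname{ord}_F(g_*G).$$
An exceptional divisor over $W$ other than $E_j$ is exceptional over $Y$, so its log discrepancy exceeds 1.

Since $-G$ is $g$-ample, the negativity lemma gives $G-g^*g_*G=eE_j$ with $e>0$. Thus $0\le\operatorname{ord}_{E_j}(g_*G)<c_j-a_j$, that is,
$$a_j\le a(E_j,W,B_W+M_W)<c_j\le1.\qquad\square$$

## 3. Total Spaces of Weil Divisors

Let $L_1,\dots,L_m$ be $\mathbb Q$-Cartier Weil divisors on a variety $X$. Set
$$p\colon V=V(L_1,\dots,L_m):=\operatorname{Spec}_X\bigoplus_{u\in\mathbb Z_{\ge0}^m}\mathcal O_X\Big(-\sum u_jL_j\Big)z^u\longrightarrow X.$$

If locally $qL_j=\operatorname{div}(g_j)$ for all $j$, then this algebra is finite over $\mathcal O_X[g_1z_1^q,\dots,g_mz_m^q]$. So $p$ is of finite type and equidimensional. The algebra is an intersection of $K(X)[z_1,\dots,z_m]$ with discrete valuation rings, so $V$ is normal.

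Over the smooth locus of $X$, the morphism $p$ is a vector bundle with coordinates $h_jz_j$, where $h_j$ is a local equation of $L_j$. The complement of this bundle has codimension at least two in $V$. Let $D_j$ be the closure of the $j$-th coordinate hyperplane. Then
$$D_j=\operatorname{div}(z_j)+p^*L_j,\qquad K_V+\sum D_j=p^*K_X.\tag{3.1}$$
Here $K_X$ is defined by a rational top form $\omega$, and $K_V$ by $\omega\wedge\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_m}{z_m}$. In particular, each $D_j$ is $\mathbb Q$-Cartier.

Let $(X,B+M)$ be an NQC g-pair and let $\lambda=(\lambda_1,\dots,\lambda_m)\in[0,1]^m$. Pulling back $M'$ to a model of $V$ that maps to $X'$, we obtain an NQC g-pair over the base $V$:
$$\mathcal V_\lambda:=\Big(V,\ p^*B+\sum(1-\lambda_j)D_j+p^*M\Big).$$
Its coefficients are those of $(X,B+M)$ together with the $1-\lambda_j$.

For abelian quotient singularities, the next formula is the familiar additivity of Reid's age.

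**Proposition 3.1.**

1. *Let $F$ be a prime divisor over $V$ whose center does not dominate $X$. Then $\operatorname{ord}_F|_{K(X)}=k\operatorname{ord}_E$ for a prime divisor $E$ over $X$ and a positive integer $k$, and*
$$a(F,\mathcal V_\lambda)\ge k\,a(E,X,B+M)+\sum\lambda_j\{k\operatorname{ord}_E(L_j)\}.$$
2. *For every exceptional divisor $E$ over $X$ there is an exceptional divisor $F$ over $V$ for which $k=1$ and equality holds.*

*Proof.* The restriction of a divisorial valuation to a subfield is trivial or divisorial. Here it is nontrivial and integer-valued, which gives $E$ and $k$. By (3.1),
$$0\le\operatorname{ord}_F(D_j)=\operatorname{ord}_F(z_j)+k\operatorname{ord}_E(L_j).\tag{3.2}$$
Since $\operatorname{ord}_F(z_j)$ is an integer, $\operatorname{ord}_F(D_j)\ge\{k\operatorname{ord}_E(L_j)\}$. Also,
$$a(F,\mathcal V_\lambda)=a(F,\mathcal V_0)+\sum\lambda_j\operatorname{ord}_F(D_j).\tag{3.3}$$

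Take a log resolution $W\to X$ which dominates $X'$ and on which $E$ is a divisor. Let $K_W+B_W+M_W$ be the pullback of $K_X+B+M$. On $P:=W\times(\mathbb P^1)^m$, let $T$ be the sum of the divisors $\{z_j=0\}$ and $\{z_j=\infty\}$, and let $E_P$ be the pullback of $E$.

By (3.1), $\mathcal V_0$ is crepant birational to $P$ equipped with $T$ and the pullbacks of $B_W$ and $M_W$. The center of $F$ on $P$ dominates $E$. Over the generic point of $E$, the boundary on $P$ is $T+(1-a(E,X,B+M))E_P$. Hence
$$a(F,\mathcal V_0)=a(F,P,T+E_P)+k\,a(E,X,B+M).\tag{3.4}$$
The pair $(P,T+E_P)$ is log smooth, hence lc. Together with (3.3), this proves (1).

For (2), let $n_j:=-\lfloor\operatorname{ord}_E(L_j)\rfloor$ and define
$$w\Big(\sum f_uz^u\Big):=\min_u\Big(\operatorname{ord}_E(f_u)+\sum u_jn_j\Big),\qquad f_u\in K(X).$$
This is a monomial valuation of $(P,T+E_P)$ with value group $\mathbb Z$. So $w=\operatorname{ord}_F$ for a divisor $F$ with $a(F,P,T+E_P)=0$.

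A local section $f$ of $\mathcal O_X(-\sum u_jL_j)$ near the center of $E$ satisfies $\operatorname{ord}_E(f)\ge\sum u_j\operatorname{ord}_E(L_j)$. Thus $w(fz^u)\ge0$, and $F$ has a center on $V$. This center lies over the center of $E$, so it has codimension at least two. By (3.2), $\operatorname{ord}_F(D_j)=\{\operatorname{ord}_E(L_j)\}$, and equality follows from (3.3) and (3.4). $\square$

**Remark 3.2.** Divisors whose centers dominate $X$ are computed on the generic fiber $(\mathbb A^m,\sum(1-\lambda_j)D_j)$. In particular, $\mathcal V_\lambda$ is klt if $(X,B+M)$ is klt and all $\lambda_j$ are positive.

*Proof of Theorem 1.4.* Put $V_1:=V(-K_X)$ and $V_2:=V(-K_X,K_X)$. On $V_1$ we take $D:=D_1$, and on $V_2$ we take $D:=D_2$. Let $c\in[0,1]$.

Let $E$ be a divisor over $X$, let $k\ge1$, and put $s:=k\,a(E,X)$. Since $a(E,X)\equiv\operatorname{ord}_E(-K_X)\pmod{\mathbb Z}$, the lower bounds in Proposition 3.1 for $(V_1,cD)$ and $(V_2,cD)$ are
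$$s+(1-c)\{s\}\qquad\text{and}\qquad s+\{s\}+(1-c)\{-s\}.$$
Both are at least 1 if $s\ge1$. If $s<1$, then $E$ is exceptional, so $s\ge a$. In this case the two bounds equal
$$\varphi_1(s,c):=(2-c)s\qquad\text{and}\qquad\varphi_2(s,c):=1+s-c(1-s),$$
which are strictly increasing in $s$.

By (F1) and Proposition 3.1(2), the value $\varphi_m(a,c)$ is attained by an exceptional divisor over $V_m$. Exceptional divisors whose centers dominate $X$ have log discrepancy at least $2-c\ge1$. Therefore
$$\min\{1,\operatorname{mld}(V_m,cD)\}=\min\{1,\varphi_m(a,c)\}\qquad(m=1,2).\tag{3.5}$$
Taking $V=V_1$ if $a\ge1/2$ and $V=V_2$ if $a<1/2$ gives the stated thresholds.

Now suppose that $X_i$ are klt $n$-folds such that $a_i:=\operatorname{mld}(X_i)<1$ increases strictly to a limit $a$. After discarding finitely many terms, all $a_i$ lie in $(0,1/2)$ or all lie in $[1/2,1)$. The corresponding thresholds then increase strictly, which contradicts (1).

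Assume (2). The case $c=0$ excludes $a=1$. If $1/2\le a<1$, put $m=1$ and $c=2-1/a$. If $a<1/2$, put $m=2$ and $c=a/(1-a)$. In both cases $c\in[0,1)$ and $\varphi_m(a,c)=1$. By (3.5), the klt pairs $(V_m,cD)$ constructed from the $X_i$ have minimal log discrepancies increasing strictly to 1, a contradiction. $\square$

## 4. Proofs of the Main Results

*Proof of Theorem 1.2.*

**Step 1:** *Construction of a g-pair of dimension $n+1$.* Let $L_0$ be a $\mathbb Q$-Cartier Weil divisor on $X$, and let $q$ be the denominator of $\operatorname{ord}_E(L_0)$. Suppose that $q>1/(\delta a)$.

Let $s$ be the largest element of $\frac1q\mathbb Z$ which is less than $1-a$. Then $0\le s<1$, and $\eta:=1-a-s$ satisfies
$$0<\eta\le 1/q<\delta a.$$
Some integer multiple $L$ of $L_0$ has $\{\operatorname{ord}_E(L)\}=s$. On $V=V(L)$, consider the g-pair $\mathcal V:=(V,p^*B+p^*M)$. It is klt of dimension $n+1$ and has coefficients in $\Gamma$. By Proposition 3.1(2),
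$$\operatorname{mld}(\mathcal V)\le a+s=1-\eta<1.$$

**Step 2:** *Every exceptional divisor $F$ over $V$ has $a(F,\mathcal V)\ge1-\eta/a$.* The generic fiber of $p$ is a smooth curve, so the center of $F$ does not dominate $X$. Write $\operatorname{ord}_F|_{K(X)}=k\operatorname{ord}_{E'}$.

If $E'$ is a divisor on $X$, then over its generic point $V$ is smooth and the nef part descends. The boundary there is a smooth divisor with coefficient $b<1$. Hence $a(F,\mathcal V)\ge2-b>1$.

If $E'$ is exceptional and $E'\ne E$, then $a(F,\mathcal V)>1$ by Proposition 3.1(1), because $(X,B+M)$ is enc.

If $E'=E$, then $a(F,\mathcal V)\ge ka+\{ks\}$. This is at least 1 when $ka\ge1$. When $ka<1$, we have $0<k\eta<\eta/a<1$. The number $ka+\{ks\}$ is positive and congruent to $-k\eta$ modulo $\mathbb Z$, so it is at least $1-k\eta>1-\eta/a$.

**Step 3:** *Proof of (1).* Since $\eta/a<\delta$, Steps 1 and 2 give $1-\delta<\operatorname{mld}(\mathcal V)<1$. This contradicts $\mathrm{Gap}(n+1,\Gamma)$, so $q\le1/(\delta a)$.

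The numbers $\operatorname{ord}_E(L_0)$ therefore form a subgroup of $\mathbb Q$ which contains $\mathbb Z$ and whose elements have denominators at most $1/(\delta a)$. It equals $\frac1r\mathbb Z$ for some $r\le1/(\delta a)$.

**Step 4:** *Proof of (2).* We argue as in [CT23, Proposition 3.6]. Assume $a\ge\varepsilon$. A small $\mathbb Q$-factorialization is again enc, so we may assume that $X$ is $\mathbb Q$-factorial. Let $r\le1/(\delta\varepsilon)$ be given by (1). By (F5),
$$a=\sum_l\alpha_l\,a(E,X,B^l+M^l),\qquad\alpha_l\in\Gamma_1,\quad\sum_l\alpha_l=1.$$

The divisor $L^l:=N(K_X+B^l+M^l)$ is a Weil divisor, and $N$ times the corresponding nef part is Cartier on $X'$. Hence
$$N\,a(E,X,B^l+M^l)\equiv-\operatorname{ord}_E(L^l)\pmod{\mathbb Z},$$
and so $a(E,X,B^l+M^l)\in\frac1{Nr}\mathbb Z_{\ge0}$. The set $\Gamma_1$ is finite and consists of positive numbers, $r$ is bounded, and $a<1$. This leaves finitely many possibilities for $a$. $\square$

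*Proof of Corollary 1.3.* Theorem 1.2(2) shows that (1) implies (3), and clearly (3) implies (2).

Assume (2). Apply Lemma 2.1, with all $c_j=1$, to an NQC klt g-pair with coefficients in $\Gamma$ and minimal log discrepancy $a<1$. It gives an enc g-pair of the same dimension with coefficients in $\Gamma$ and minimal log discrepancy in $[a,1)$. By (2), such values are bounded away from 1. This proves (1). $\square$

*Proof of Theorem 1.1.* Taking products with affine spaces shows that the gap hypothesis also holds in all lower dimensions.

**Step 1:** *Proof of (1).* Let $(X_i,B_i+M_i)$, $i\ge1$, be an infinite sequence of flips as in the statement. By (F1) and (F3), after discarding finitely many terms, the exceptional divisors with log discrepancy at most 1 are the same divisors $E_1,\dots,E_k$ for all $i$. The numbers $a_{i,j}:=a(E_j,X_i,B_i+M_i)$ are non-decreasing in $i$. Let $c_j\le1$ be their limits.

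Suppose that for every $i$ there is a $j$ with $a_{i,j}<c_j$. Lemma 2.1 then gives, for every $i$, an index $j(i)$ and an enc g-pair whose minimal log discrepancy lies in $[a_{i,j(i)},c_{j(i)})$. The coefficients of these g-pairs lie in one finite set. Along a subsequence, $j(i)=j$ is constant. These minimal log discrepancies then converge to $c_j>0$ without being equal to it, which contradicts Theorem 1.2(2).

Hence $a_{i,j}=c_j$ for all $j$ and all large $i$. By (F3), this proves (1).

**Step 2:** *The klt case of (2).* For large $i$, the $\mathbb Q$-factorial terminalizations of $(X_i,B_i+M_i)$ extract the same divisors $E_j$ with the same coefficients $1-c_j$. By (F4) we obtain an infinite sequence of terminal flips, contrary to the assumption. So flips terminate for $\mathbb Q$-factorial NQC klt g-pairs of dimension at most $n$.

**Step 3:** *The lc case of (2).* This is the standard argument, used in dimension 3 in [CT23]. Terminal termination gives minimal models for pseudo-effective smooth varieties of dimension $n-1$. By [CT23, Lemma 2.19], an infinite sequence of flips of $n$-dimensional NQC lc g-pairs then lifts to an infinite MMP of $\mathbb Q$-factorial NQC dlt g-pairs $(Y_i,\Delta_i+\Xi_i)$. We may assume that it consists of flips.

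Klt termination in dimension at most $n-1$ implies special termination in dimension $n$ [LMT23, Theorem 5.1 and Lemma 5.2]. Thus the flipping loci are eventually disjoint from $\lfloor\Delta_i\rfloor$. From then on we have flips of the klt g-pairs $(Y_i,\Delta_i-\lfloor\Delta_i\rfloor+\Xi_i)$, which contradicts Step 2. $\square$
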